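\documentclass[12pt]{article}
\usepackage[DIV12]{typearea}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newenvironment{pf}[1][Proof]{\par\noindent\emph{#1:} }{\hfill$\Box$\par\medskip}
\newenvironment{rem}{\par\noindent\emph{Remark:} }{\par\medskip}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
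\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}
\title{A Short Construction of Moduli Spaces of Semistable Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cD$ be a coherent sheaf on a polarized projective variety in characteristic zero and let $\delta$ be a positive rational polynomial. We give a short proof of Wandel's theorem that $\delta$-semistable pairs $\varphi\colon\cD\to\cE$ have a projective coarse moduli space, which parametrizes S-equivalence classes and is fine on the stable locus. One elementary estimate for Hilbert functions replaces the usual chain of boundedness arguments. The same estimate shows that GIT-semistable points have no torsion, so neither a deformation to pure sheaves nor semistable reduction is needed.\\\\
Keywords: moduli spaces, stable pairs, Castelnuovo--Mumford regularity\\
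MSC: 14D20, 14D22, 14L24
\end{abstract}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
Pandharipande and Thomas \cite{PT} count curves on threefolds by means of sheaves with a section, whose moduli spaces go back to Le Potier \cite{LeP}. Wandel replaced the section by a homomorphism $\varphi\colon\cD\to\cE$ from an arbitrary fixed sheaf and constructed a moduli space for the pairs which are semistable with respect to a polynomial $\delta$ (\cite{Wan}, Theorem 3.8). Lin \cite{Lin} gave a separate construction for $\deg\delta\geq\dim\cE$.

Both follow Simpson's method (\cite{Sim}, \cite{HL}, Section 4.4), which starts from the Le Potier--Simpson estimate and has three substantial steps. First, semistable pairs are bounded, by Simpson's boundedness theorem. Secondly, stability of a \emph{pure} pair is expressed by global sections. Each direction of this criterion needs a case distinction according to slope and Grothendieck's lemma on bounded families of quotients. Thirdly, one passes to the closure of the pure locus and excludes torsion there by constructing an auxiliary pure sheaf from a deformation (\cite{HL}, Proposition 4.4.2). For sheaves, \'Alvarez-C\'onsul and King \cite{AK} replace the third step by Langton's semistable reduction. For pairs there is also a construction by Halpern-Leistner, Fernandez Herrero and Jones \cite{HHJ} using affine Grassmannians and $\Theta$-stratifications. It works over a general base and gives a proper good moduli space, but not its projectivity.

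We will replace all three steps by one observation. For a pure sheaf $\cF$ of bounded multiplicity and with $\mu_{\max}$ bounded above, and for a fixed polynomial $f$,
\[ P_\cF<f\quad\Longrightarrow\quad h^0(\cF(m))<f(m)\ \text{ for all } m\geq m_0, \]
where $m_0$ is independent of $\cF$, although these sheaves need not form a bounded family. The proof is a short induction, which also shows that $\cF$ is $m_0$-regular if $P_\cF=f$. Applied to subsheaves, this gives boundedness and one half of the stability criterion. Applied to quotients, it gives the other half \emph{without assuming purity}, because the quotient by the torsion is a destabilizing quotient like any other. We still quote the Le Potier--Simpson estimate, which concerns a single sheaf, and the general theory of regularity, Quot-schemes and GIT. No result on pairs or on moduli of semistable sheaves is used.

The induction is Mumford's regularity argument (\cite{Mum}, Lecture 14) in the setting of Kleiman's $(b)$-sheaves \cite{Kle}, and the case $P_\cF=f$ is Kleiman's criterion. Estimates of the above kind for subsheaves of a bounded family go back to Gieseker (\cite{Gie}, Lemma 1.2) and Maruyama \cite{Mar}, and were adapted to pairs on surfaces by Huybrechts and Lehn (\cite{HL2}, Lemma 1.9). What we add is the version with no ambient bounded family and its application to quotients. For one-dimensional sheaves, purity of all GIT-semistable quotients is proved in \cite{Pav}, Lemma 4.5. Our parameter space, its linearization and the twist which makes the universal sheaf descend are taken from \cite{Wan}. The computation of weights and the passage from the quotient to the moduli functor are the standard ones (cf.\ \cite{HL}, Chapter 4).

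Section 1 contains the definitions and two formal properties of semistable pairs. In Section 2 we prove the estimate and the stability criterion. In Section 3 we set up the parameter space, state the comparison of $\delta$-stability with GIT-stability and deduce the main result, Theorem \ref{thmmain}. The comparison is proved in Section 4.

\medskip\noindent
Notations: Schemes are of finite type over an algebraically closed field $k$ of characteristic zero, points are closed and sheaves are coherent. Polynomials in $\mathbb{Q}[x]$ are ordered by their values for $x\gg0$. We write $P_\cF$ for the Hilbert polynomial of $\cF$, $\mathbb{P}(V)$ for the space of lines in $V$, and $[y]_+$ for $\max\{y,0\}$. The zero sheaf has dimension $-1$.

\section{Semistable Pairs}
Let $(X,\cO_X(1))$ be a polarized projective variety; smoothness will play no role. Passing to a power of $\cO_X(1)$ only rescales the variable in all polynomials, so we take $\cO_X(1)$ very ample. Fix a sheaf $\cD$, a Hilbert polynomial $P=rx^d/d!+\dots$ of degree $d\geq0$ and a rational polynomial $\delta>0$ of any degree. Put
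\[ p:=(P+\delta)/r. \]
The \emph{multiplicity} $r_\cF$ of a sheaf of dimension $\leq d$ is the coefficient of $x^d/d!$ in $P_\cF$.

\begin{defi}
A \emph{pair} $(\cE,\varphi)$ is a sheaf $\cE$ together with a homomorphism $\varphi\colon\cD\to\cE$. An \emph{isomorphism} of pairs is an isomorphism of sheaves commuting with the homomorphisms. For $\cF\subseteq\cE$ we put $\epsilon(\cF)=1$ if $\im\varphi\subseteq\cF$ and $\epsilon(\cF)=0$ otherwise.
\end{defi}
Multiplying $\varphi$ by a nonzero scalar does not change the isomorphism class.

\begin{defi}
A pair with $P_\cE=P$ is \emph{semistable} (with respect to $\delta$) if
\begin{equation}\label{eqss}
P_\cF+\epsilon(\cF)\delta\leq r_\cF\, p\qquad\text{for all }\cF\subseteq\cE.
\end{equation}
A subsheaf of a semistable pair is \emph{tight} if equality holds. The pair is \emph{stable} if moreover $0$ and $\cE$ are the only tight subsheaves.
\end{defi}
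The saturation of $\cF$ is the largest subsheaf containing $\cF$ and having the same multiplicity. If it differs from $\cF$, it has a strictly larger left hand side in (\ref{eqss}). So it suffices to test saturated subsheaves, as in \cite{Wan}, and tight subsheaves are saturated. For subsheaves with $r_\cF=0$ the inequality says that $\cE$ is pure and $\varphi\neq0$.

\medskip
\begin{rem}
The conditions $\delta>0$ and $\varphi\neq0$ are the standing conventions of \cite{Wan}, Section 1, where the remaining cases are identified with the moduli problem for sheaves. We return to that problem at the end of Section 4.
\end{rem}

For $\cF'\subseteq\cF\subseteq\cE$ we regard $\cF/\cF'$ as a pair, with the homomorphism induced by $\varphi$ if $\epsilon(\cF)-\epsilon(\cF')=1$ and with the zero homomorphism otherwise. The \emph{graded pair} of a chain $0=\cE_0\subset\dots\subset\cE_s=\cE$ is the direct sum of its factors. A \emph{Jordan--H\"older filtration} of a semistable pair is a maximal chain of tight subsheaves. By additivity of the terms in (\ref{eqss}) this is a condition on the factors alone, namely the usual one: each is stable, as a pair or as a sheaf, with reduced Hilbert polynomial $p$.

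\begin{prop}\label{propjh}
A semistable pair has a Jordan--H\"older filtration, and its graded pair $\gr(\cE,\varphi)$ is unique up to isomorphism.
\end{prop}
\begin{pf}
Multiplicities increase strictly along a chain of saturated subsheaves, so maximal chains exist. Let $\cF,\cF'$ be tight. Add the inequalities (\ref{eqss}) for $\cF+\cF'$ and $\cF\cap\cF'$ and use
\[ \epsilon(\cF+\cF')+\epsilon(\cF\cap\cF')\geq\epsilon(\cF)+\epsilon(\cF'). \]
As $\delta>0$, all three inequalities must be equalities. Hence the tight subsheaves form a sublattice of the modular lattice of subsheaves, and $\cF/(\cF\cap\cF')\to(\cF+\cF')/\cF'$ is an isomorphism of pairs. The Jordan--H\"older theorem for modular lattices gives the claim.
\end{pf}
Semistable pairs with isomorphic $\gr$ are called \emph{S-equivalent}.

\begin{lem}\label{lemrigid}
If $(\cE,\varphi)$ is stable and $g\colon\cE\to\cE$ satisfies $g\varphi=0$, then $g=0$.
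\end{lem}
\begin{pf}
By (\ref{eqss}) we have $P_{\ker g}+\delta\leq r_{\ker g}\,p$ and $P_{\im g}\leq r_{\im g}\,p$. The sum is the equality $P+\delta=rp$. So $\ker g$ is tight, and it is not zero.
\end{pf}

If $d=0$, then (\ref{eqss}) reads $\epsilon(\cF)\leq r_\cF/r$. Semistability and stability then both mean that $\varphi$ is surjective, and $\Quot_X(\cD,P)$ is a fine projective moduli space. In what follows let $d\geq1$.

\section{Boundedness}
The \emph{slope} $\mu(\cF)$ of a pure $d$-dimensional sheaf is the coefficient of $x^{d-1}/(d-1)!$ in $P_\cF/r_\cF$. Thus $\mu(\cF(n))=\mu(\cF)+n$. The largest slope of a nonzero subsheaf is denoted by $\mu_{\max}(\cF)$. The Harder--Narasimhan filtration of $\cF$ has pure $d$-dimensional factors with $\mu=\mu_{\max}$, and their slopes decrease, starting from $\mu_{\max}(\cF)$. We quote the following estimate from \cite{HL}, Theorem 3.3.1.

\begin{thm}[Le Potier--Simpson]\label{thmlps}
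There is a constant $B$, depending only on $r$ and $d$, with the following property. Every pure $d$-dimensional sheaf $\cF$ with $r_\cF\leq r$ admits an $\cF$-regular sequence of $d$ hyperplane sections such that the restriction $\cF_i$ of $\cF$ to the intersection of the first $i$ of them satisfies
\[ h^0(\cF_i)\leq\frac{r_\cF}{(d-i)!}\,[\mu_{\max}(\cF)+B]_+^{d-i},\qquad 0\leq i<d. \]
\end{thm}

\begin{defi}
Let $b\geq0$. We define \emph{$b$-sheaves} by induction on the dimension. The zero sheaf is one. A nonzero sheaf $\cF$ is one if $h^0(\cF)\leq b$ and some section of $\cO_X(1)$ gives an exact sequence
\begin{equation}\label{eqhyp}
0\to\cF(-1)\to\cF\to\cF'\to0
\end{equation}
in which $\cF'$ is a $b$-sheaf.
\end{defi}
In Theorem \ref{thmlps} the last restriction $\cF_d$ has finite length $r_\cF$. So the sheaves considered there are $b$-sheaves, with $b$ depending only on $r$, $d$ and an upper bound for $\mu_{\max}$. From $h^0(\cF(n))\leq b+\sum_{j=1}^nh^0(\cF'(j))$ we get, by induction on $e\geq0$,
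\begin{equation}\label{eqcrude}
h^0(\cF(n))\leq b(n+1)^e\qquad\text{for $n\geq0$ and every $b$-sheaf of dimension $\leq e$.}
\end{equation}

Recall that $\cF$ is \emph{$m$-regular} if $H^s(\cF(m-s))=0$ for all $s\geq1$. In this case $\cF(m)$ is globally generated and has no higher cohomology. Moreover, for all $i\geq m$ the sheaf $\cF$ is $i$-regular and $H^0(\cF(m))\otimes H^0(\cO_X(i-m))\to H^0(\cF(i))$ is surjective (\cite{HL}, Lemma 1.7.2). Here is the estimate announced in the introduction.

\begin{prop}\label{propkey}
Given $b$, $e$ and $f\in\mathbb{Q}[x]$, there is an integer $m_0\geq0$ such that for all $b$-sheaves $\cF$ of dimension $\leq e$ and all $m\geq m_0$:
\begin{itemize}
\item[\rm(a)] if $P_\cF=f$, then $\cF$ is $m$-regular, and so $h^0(\cF(m))=f(m)$;
\item[\rm(b)] if $P_\cF<f$, then $h^0(\cF(m))<f(m)$.
\end{itemize}
\end{prop}
\begin{pf}
We use induction on $e$, the case $e=-1$ being trivial. Write $\Delta f(x)=f(x)-f(x-1)$ and let $n$ be the bound belonging to $b$, $e-1$ and $\Delta f$. Let $P_\cF\leq f$ and take $\cF'$ as in (\ref{eqhyp}). Then $P_{\cF'}=\Delta P_\cF\leq\Delta f$. Hence $u(j):=h^0(\cF(j))-f(j)$ satisfies
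\begin{equation}\label{eqmono}
u(j)-u(j-1)\leq h^0(\cF'(j))-\Delta f(j)\leq0\qquad\text{for }j\geq n.
\end{equation}
Choose an integer $\nu>0$ with $\nu f\in\mathbb{Z}[x]$, and $m_0>n$ with $(m_0-n)/\nu>b(n+1)^e-f(n)$.

Suppose that $u(j)<u(j-1)$ for all $j$ with $n<j\leq m_0$. Each of these steps lowers $u$ by at least $1/\nu$. By (\ref{eqcrude}) and (\ref{eqmono}) we get $u(m)\leq u(m_0)<0$ for all $m\geq m_0$. This is the conclusion of (b), and taking $m$ large shows that we are not in case (a).

Otherwise both inequalities in (\ref{eqmono}) are equalities for some $j$ with $n<j\leq m_0$. By induction the second one means that $P_{\cF'}=\Delta f$ and that $\cF'$ is $j$-regular. The first one means that $H^0(\cF(i))\to H^0(\cF'(i))$ is surjective for $i=j$, hence by regularity for all $i\geq j$. It follows that
\[ H^s(\cF(i-1))\to H^s(\cF(i))\quad\text{is injective for all $s\geq1$ and $i>j-s$.} \]
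For $s=1$ this comes from the surjectivity just shown, and for $s\geq2$ from $H^{s-1}(\cF'(i))=0$. By Serre vanishing $\cF$ is $j$-regular. Thus $u(m)=P_\cF(m)-f(m)$ for $m\geq j$, and $P_\cF-f$ is constant because $\Delta P_\cF=\Delta f$. This gives (a) and (b).
\end{pf}

To apply this to pairs we need a bound for $\mu_{\max}$. Fix $n_0$ such that $\cD(n_0)$ is globally generated and all $d+1$ coefficients of $P(n_0+x)$ are positive. Then $P(n)/r>(n-n_0)^d/d!$ for $n\geq n_0$. Put $c:=n_0+B$.

\begin{lem}\label{lemslope}
Let $(\cG,\psi)$ be a pair with $\cG$ pure of dimension $d$ and $r_\cG\leq r$. Assume that every quotient $\cG'$ of $\coker\psi$ satisfies $h^0(\cG'(n))\geq r_{\cG'}P(n)/r$ for some $n\geq n_0$. Then
\[ 0<\mu_{\max}(\cG)+c\leq r(\mu(\cG)+c). \]
\end{lem}
\begin{pf}
Let $\cG'$ be the last Harder--Narasimhan factor of $\cG$. For some $n\geq n_0$ we have
\[ h^0(\cG'(n))>r_{\cG'}(n-n_0)^d/d!. \]
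Indeed, if $\cD\to\cG'$ is nonzero we can take $n=n_0$, and otherwise the assumption applies. Theorem \ref{thmlps} for $\cG'(n)$ and $i=0$ now gives $\mu(\cG')+n+B>n-n_0$, that is, $\mu(\cG')>-c$. Let $r_i$ and $\mu_i$ be the multiplicities and slopes of all the factors. Then every term of $\sum r_i(\mu_i+c)=r_\cG(\mu(\cG)+c)$ is positive, and the claim follows.
\end{pf}

As a first application we dispose of large parameters (cf.\ \cite{Wan}, Proposition 5.2, and the introduction of \cite{Lin}).

\begin{prop}\label{proplarge}
There is a polynomial $\delta_0>0$ of degree $d-1$ such that for every $\delta\geq\delta_0$ both semistability and stability are equivalent to the condition that $\cE$ is pure and $\dim\coker\varphi<d$.
\end{prop}
\begin{pf}
Let $\mu_P$ be the slope determined by $P$. Take an integer $\kappa>r^2|\mu_P+c|$ and put $\delta_0=\kappa x^{d-1}/(d-1)!$. Let the pair be semistable and $\cI=\im\varphi$. Lemma \ref{lemslope} for $(\cI,\varphi)$ gives $\mu(\cI)>-c$. If $r_\cI<r$, then (\ref{eqss}) yields $\delta_0/r\leq(1-r_\cI/r)\delta\leq r_\cI P/r-P_\cI$. Hence $\kappa/r\leq r_\cI(\mu_P+c)$, contrary to the choice of $\kappa$. So the condition holds.

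Conversely, assume the condition. Then $\varphi\neq0$, and Lemma \ref{lemslope} applies to $(\cE,\varphi)$. A saturated subsheaf $\cF\neq0,\cE$ has $\epsilon(\cF)=0$ and $\mu(\cF)-\mu_P\leq(r-1)(\mu_P+c)<\kappa/r$. Thus $P_\cF/r_\cF<(P+\delta_0)/r\leq p$, and the pair is stable.
\end{pf}

A parameter of degree $\geq d$ can therefore be replaced by $\delta_0$ without changing semistability, stability or S-equivalence. \emph{For the rest of the article let $\deg\delta<d$.} Then
\[ p=x^d/d!+\mu_p\,x^{d-1}/(d-1)!+\dots \]
for some $\mu_p\in\mathbb{Q}$. The next criterion corresponds to \cite{Wan}, Proposition 2.4, but in part (ii) we do not assume that $\cE$ is pure or that $\varphi\neq0$.

\begin{prop}\label{propcrit}
For all sufficiently large $m$ the following holds for every pair $(\cE,\varphi)$ with $P_\cE=P$.
\begin{itemize}
\item[\rm(i)] If the pair is semistable, then its tight subsheaves, among them $\cE$, are $m$-regular. Every $\cF\subseteq\cE$ satisfies
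\[ h^0(\cF(m))+\epsilon(\cF)\delta(m)\leq r_\cF\,p(m), \]
with equality if and only if $\cF$ is tight.
\item[\rm(ii)] The pair is semistable if every quotient $\cG=\cE/\cF$ satisfies
\[ h^0(\cG(m))+(1-\epsilon(\cF))\delta(m)\geq r_\cG\,p(m). \]
\end{itemize}
\end{prop}
\begin{pf}
Put $C:=r(\mu_p+c)-c$. Choose $b$ such that all pure $d$-dimensional sheaves of multiplicity $\leq r$ with $\mu_{\max}\leq C$ are $b$-sheaves. Let $m\geq n_0$ be so large that $\delta(m)>0$ and that Proposition \ref{propkey} applies, with $e=d$, to the finitely many polynomials
\[ f=sp-\epsilon\delta,\qquad s\in\{0,\dots,r\},\quad\epsilon\in\{0,1\}. \]

(i) By (\ref{eqss}) a quotient $\cG'$ of $\coker\varphi$ has $P_{\cG'}\geq r_{\cG'}p\geq r_{\cG'}P/r$. So Lemma \ref{lemslope} applies, with $n\gg0$. As $\mu(\cE)\leq\mu_p$, it gives $\mu_{\max}(\cE)\leq C$. Hence every $\cF\subseteq\cE$ is a $b$-sheaf, and (i) is Proposition \ref{propkey} for $f=r_\cF p-\epsilon(\cF)\delta$.

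(ii) Suppose that a saturated subsheaf $\cF$ violates (\ref{eqss}). Then $\cF\neq\cE$, so $\cG=\cE/\cF$ is pure of dimension $d$, and
\[ P_\cG<f:=r_\cG\,p-(1-\epsilon(\cF))\delta. \]
In particular $\mu(\cG)\leq\mu_p$. A quotient $\cG'$ of $\coker(\cD\to\cG)$ has the form $\cE/\cF'$ with $\epsilon(\cF')=1$, so by assumption $h^0(\cG'(m))\geq r_{\cG'}p(m)\geq r_{\cG'}P(m)/r$. Lemma \ref{lemslope} gives $\mu_{\max}(\cG)\leq C$. Thus $\cG$ is a $b$-sheaf, and $h^0(\cG(m))<f(m)$ by Proposition \ref{propkey}. This contradicts the assumption.
\end{pf}

\section{The Moduli Problem}
\begin{defi}
A \emph{family} over a scheme $S$ is an $S$-flat sheaf $\cE$ on $X\times S$, with Hilbert polynomial $P$ on the fibres, together with a homomorphism from the pullback of $\cD$ to $\cE$. The functor $\cM$ (resp.\ $\cM^s$) assigns to $S$ the set of isomorphism classes of families with semistable (resp.\ stable) fibres.
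\end{defi}

Fix $m$ as in the proof of Proposition \ref{propcrit}. Thus $\delta(m)$ and $p(m)$ are positive and $\cD(m)$ is globally generated. Put
\[ V=k^{P(m)},\quad A=H^0(\cD(m)),\quad N=\mathbb{P}(\Hom(A,V)),\quad Q=\Quot_X(V\otimes\cO_X(-m),P). \]
Let $\cU$ be the sheaf on $X\times N\times Q$ obtained by tensoring the universal quotient with $\cO_N(1)$. The tautological map $A\otimes\cO_N\to V\otimes\cO_N(1)$ induces $A\otimes\cO_X(-m)\to\cU$, where we omit pullbacks. Let $\cK$ be the kernel of $A\otimes\cO_X(-m)\to\cD$, and let $\cZ\subseteq N\times Q$ be the closed subscheme over which $\cK\to\cU$ vanishes. Explicitly, it is the zero scheme of the map from $H^0(\cK(n))\otimes\cO_{N\times Q}$ to the locally free direct image of $\cU(n)$, for $n\gg0$.

Over the projective scheme $\cZ$ we obtain a family $\cD\to\cU$. A point $z=(a,q)$ of $\cZ$ thus has an associated pair $(\cE,\varphi)$, where $\varphi$ is induced by $q\circ a$. The group $\GL(V)$ acts on $\cZ$ by $g(a,q)=(ga,qg^{-1})$, and the family is equivariant. Scalars act trivially on $V\otimes\cO_N(1)$, so the family is even $\PGL(V)$-equivariant.

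Let $\cR$ (resp.\ $\cR^s$) be the set of points of $\cZ$ for which the pair is semistable (resp.\ stable) and $V\to H^0(\cE(m))$ is bijective. By Proposition \ref{propcrit}(i), the orbits in $\cR$ correspond bijectively to the isomorphism classes of semistable pairs.

For $l\gg m$ put $W=H^0(\cO_X(l-m))$. Sending $q$ to the kernel of $V\otimes W\to H^0(\cE(l))$ embeds $Q$ into a Grassmannian (\cite{HL}, Section 2.2). Let $\cL_l$ be the Pl\"ucker line bundle. We use the $\SL(V)$-linearized $\mathbb{Q}$-line bundle $\cL_l^{\alpha}\otimes\cO_N(\beta)$, where
\[ \alpha=p(m)/p(l),\qquad\beta=\delta(m)-\alpha\,\delta(l). \]
It is ample for large $l$, since $\deg\delta<d$ implies that $\beta$ tends to $\delta(m)>0$. The following comparison is proved in Section 4. Part (i) extends \cite{Wan}, Theorem 3.7, from the closure of $\cR$ to all of $\cZ$.

\begin{thm}\label{thmgit}
For sufficiently large $l$ the following holds.
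\begin{itemize}
\item[\rm(i)] The sets of GIT-semistable and GIT-stable points of $\cZ$ are $\cR$ and $\cR^s$. In particular both are open.
\item[\rm(ii)] Let $z\in\cR$. Consider those limits $\lim_{t\to0}\lambda(t)z$ under one-parameter subgroups $\lambda$ of $\SL(V)$ which lie in $\cR$. Their pairs are exactly the graded pairs of the chains of tight subsheaves of the pair of $z$.
\end{itemize}
\end{thm}

\begin{thm}[Wandel, Lin]\label{thmmain}
For all $\cD$, $P$ and $\delta>0$ the functor $\cM$ is corepresented by a projective scheme $M$. The points of $M$ correspond bijectively to the S-equivalence classes of semistable pairs. The stable pairs form an open subscheme $M^s\subseteq M$, which represents $\cM^s$.
\end{thm}
\begin{pf}
We have reduced to $d\geq1$ and $\deg\delta<d$. By Theorem \ref{thmgit}(i) and GIT (\cite{GIT}, Theorem 1.10; \cite{HL}, Section 4.2) there is a categorical quotient $\pi\colon\cR\to M$ with $M$ projective. The map $\pi$ is affine and surjective, and each fibre contains exactly one closed orbit. Moreover $\cR^s=\pi^{-1}(M^s)$ for an open subscheme $M^s$, over which $\pi$ is a geometric quotient.

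\emph{Corepresentability.} Let $(\cE,\varphi)$ be a semistable family over $S$. Its fibres are $m$-regular, so the direct image of $\cE(m)$ on $S$ is locally free of rank $P(m)$ and commutes with base change. A frame of it over an open set $S'\subseteq S$ gives a quotient $q$ and a nowhere vanishing map $a\colon A\otimes\cO_{S'}\to V\otimes\cO_{S'}$. These define a morphism $S'\to\cR$ along which $\cU$ pulls back to the given family. Two frames differ by an element of $\GL(V)(S')$, so the compositions with $\pi$ glue to a morphism $S\to M$. This defines a natural transformation $\cM\to\Hom(-,M)$ sending $\cU|_\cR$ to $\pi$. Any natural transformation $\cM\to\Hom(-,Y)$ sends $\cU|_\cR$ to an invariant morphism $\cR\to Y$, which factors uniquely through $\pi$. The transformation is determined by this morphism, because every family is locally a pullback of $\cU|_\cR$. Hence $M$ corepresents $\cM$.

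\emph{Points.} By Theorem \ref{thmgit}(ii), $(\cE,\varphi)$ and $\gr(\cE,\varphi)$ have the same image in $M$, and therefore so do S-equivalent pairs. Conversely, every $z\in\cR$ has a limit under a one-parameter subgroup which lies in the closed orbit of its fibre (\cite{Kem}, Theorem 1.4). By Theorem \ref{thmgit}(ii) this limit is the graded pair of a chain of tight subsheaves. Refine the chain to a Jordan--H\"older filtration. Running through the summands in order, we get a filtration of the graded pair with the same factors. So every pair in the fibre is S-equivalent to the pair of the closed orbit.

\emph{The universal family.} If $g\in\GL(V)$ fixes a point of $\cR^s$, it induces an automorphism of $\cE$ which multiplies $\varphi$ by a scalar. By Lemma \ref{lemrigid} the automorphism equals this scalar, and so does $g$. Hence $\PGL(V)$ acts on $\cR^s$ with trivial stabilizers. By Luna's slice theorem $\cR^s\to M^s$ is then a principal $\PGL(V)$-bundle (\cite{HL}, Corollary 4.2.13), and the equivariant family $\cU|_{\cR^s}$ descends to a family $\cU^s$ over $M^s$. Its classifying morphism is the identity, as one sees after composing with $\pi$.

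Now let a stable family over $S$ have classifying morphism $v\colon S\to M^s$. Local frames lift $v$ to $\cR^s$, so the family is locally isomorphic to $v^*\cU^s$. These local isomorphisms glue, because stable families have no nontrivial automorphisms. Indeed, in a frame over $S'$ an automorphism is an element $g\in\GL(V)(S')$ which fixes the morphism $S'\to\cR^s$ and satisfies $ga=a$. It is a scalar as the action is free, and it is $1$ as $a$ vanishes nowhere. Thus $M^s$ represents $\cM^s$.
\end{pf}

\section{Construction}
It remains to prove Theorem \ref{thmgit}. Let $z=(a,q)\in\cZ$ have the pair $(\cE,\varphi)$. For a subspace $U\subseteq V$ let $\cF_U=q(U\otimes\cO_X(-m))$. Put $\epsilon(U)=1$ if $\im a\subseteq U$ and $\epsilon(U)=0$ otherwise, and
\[ \theta(U):=r_{\cF_U}\,p(m)-\dim U-\epsilon(U)\delta(m). \]
For $\cF\subseteq\cE$ let $U_\cF\subseteq V$ be the preimage of $H^0(\cF(m))$. As $\cD(m)$ is globally generated, we have $\epsilon(U_\cF)=\epsilon(\cF)$.

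\begin{prop}\label{proptheta}
The point $z$ lies in $\cR$ if and only if $\theta(U)\geq0$ for all $U\subseteq V$. In this case $\cF\mapsto U_\cF$ and $U\mapsto\cF_U$ are inverse bijections between the tight subsheaves and the subspaces with $\theta(U)=0$.
\end{prop}
\begin{pf}
Let $z\in\cR$, $U\subseteq V$ and $\cF=\cF_U$. Since $U\subseteq U_\cF$, Proposition \ref{propcrit}(i) gives
\[ \dim U+\epsilon(U)\delta(m)\leq h^0(\cF(m))+\epsilon(\cF)\delta(m)\leq r_\cF\,p(m), \]
with equality throughout if and only if $U=U_\cF$ and $\cF$ is tight. Every tight subsheaf $\cF$ is $m$-regular, hence generated by $U_\cF$. This proves $\theta\geq0$ and the second assertion.

Conversely, let $\theta\geq0$. For any $\cF\subseteq\cE$ the space $U_\cF$ generates a subsheaf of $\cF$, so
\[ \dim U_\cF+\epsilon(\cF)\delta(m)\leq r_\cF\,p(m). \]
For $\cF=0$ this shows that $V\to H^0(\cE(m))$ is injective. In general, subtract the inequality from $\dim V+\delta(m)=rp(m)$ and note that $V/U_\cF$ embeds into $H^0((\cE/\cF)(m))$. The result is the hypothesis of Proposition \ref{propcrit}(ii). So the pair is semistable. Then $\cE$ is $m$-regular, $h^0(\cE(m))=\dim V$, and $z\in\cR$.
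\end{pf}

As $z$ and $U$ vary, the maps $U\otimes\cO_X(-m)\to\cE$ are parametrized by a scheme of finite type. Stratify it so that the cokernels are flat; then the images and kernels form flat families as well. Hence only finitely many polynomials $P_{\cF_U}$ occur. Moreover we can take $l$ so large that, for all $z$ and $U$, the sheaf $\cF_U(l)$ has no higher cohomology and $U\otimes W\to H^0(\cF_U(l))$ is surjective. Put
\begin{align*}
\theta_l(U)&:=\alpha P_{\cF_U}(l)-\dim U-\beta\epsilon(U)\\
&\phantom{:}=\frac{p(m)}{p(l)}\big(P_{\cF_U}(l)+\epsilon(U)\delta(l)\big)-\dim U-\epsilon(U)\delta(m).
\end{align*}
Then $\theta_l(0)=\theta_l(V)=0$, and $\theta_l(U)$ tends to $\theta(U)$ for $l\to\infty$.

Let $\lambda$ be a one-parameter subgroup of $\SL(V)$. For an equivariant projective embedding, the weight $w(z,\lambda)$ is the order of the pole of $\lambda(t)\hat z$ at $t=0$, where $\hat z$ is a vector representing $z$. It is linear in the line bundle. By the Hilbert--Mumford criterion (\cite{GIT}, Theorem 2.1), $z$ is semistable (resp.\ stable) if and only if $w(z,\lambda)\geq0$ (resp.\ $>0$) for all nontrivial $\lambda$.

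Write $V=\bigoplus V_n$, where $\lambda(t)$ acts on $V_n$ by $t^{-n}$, and put $U_n=\bigoplus_{i\leq n}V_i$. Every flag in $V$ arises in this way. The map $q$ induces quotients $q_n\colon V_n\otimes\cO_X(-m)\to\cG_n:=\cF_{U_n}/\cF_{U_{n-1}}$. Let $\tau$ be the least $n$ with $\epsilon(U_n)=1$, and let $a_\tau$ be the component of $a$ in $V_\tau$.

\begin{lem}\label{lemweight}
We have $\lim_{t\to0}\lambda(t)z=(a_\tau,\bigoplus q_n)$ and $w(z,\lambda)=\sum_n\theta_l(U_n)$.
\end{lem}
\begin{pf}
The leading term of $\lambda(t)a$ is $t^{-\tau}a_\tau$. Let $K$ be the kernel of $V\otimes W\to H^0(\cE(l))$, and let $K_n$ be the projection of $K\cap(U_n\otimes W)$ to $V_n\otimes W$. A basis of $K$ adapted to this filtration shows that $\lambda(t)K$ tends to $\bigoplus K_n$, and that its Pl\"ucker vector has a pole of order $\sum n\dim K_n$. By the choice of $l$, the space $K_n$ is the kernel of the surjection $V_n\otimes W\to H^0(\cG_n(l))$ and has codimension $P_{\cG_n}(l)$. This identifies the limit. Using $\sum n\dim V_n=0$ and summation by parts we obtain
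\[ w(z,\lambda)=\beta\tau-\alpha\sum_n nP_{\cG_n}(l)=-\sum_n n\big(\theta_l(U_n)-\theta_l(U_{n-1})\big)=\sum_n\theta_l(U_n), \]
as claimed.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thmgit}]
(i) By Lemma \ref{lemweight}, $z$ is GIT-semistable (resp.\ GIT-stable) if and only if $\theta_l(U)\geq0$ (resp.\ $>0$) for all $U\neq0,V$. Only finitely many triples $(\dim U,\epsilon(U),P_{\cF_U})$ occur. So for large $l$, and for all $z$ and $U$ with $\theta(U)\neq0$, the numbers $\theta_l(U)$ and $\theta(U)$ have the same sign. By Proposition \ref{proptheta}, the points outside $\cR$ are therefore unstable. Let $z\in\cR$. If $\theta(U)=0$, then $U=U_\cF$ for the tight subsheaf $\cF=\cF_U$, and
\[ \theta_l(U)=\frac{p(m)}{p(l)}\,r_\cF\,p(l)-r_\cF\,p(m)=0. \]
Thus $\theta_l\geq0$, and its zeros are exactly the spaces $U_\cF$ with $\cF$ tight. So $z$ is GIT-semistable, and it is GIT-stable if and only if $z\in\cR^s$.

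(ii) The limit $\bar z$ of $z\in\cR$ under $\lambda$ is semistable if and only if $w(z,\lambda)=0$. Indeed, if the weight is zero, then $\lambda(t)\hat z$ converges to a vector representing $\bar z$, at which all invariants have the same values as at $\hat z$. If it is positive, then $w(\bar z,\lambda^{-1})=-w(z,\lambda)<0$. By Lemma \ref{lemweight} and the proof of (i), the weight is zero exactly when the flag $(U_n)$ consists of the spaces $U_\cF$ for a chain of tight subsheaves $\cF$. In that case the chain is $(\cF_{U_n})$ and $\epsilon(\cF_{U_n})=\epsilon(U_n)$. Hence the pair of $\bar z=(a_\tau,\bigoplus q_n)$ is the graded pair of this chain. All chains occur, because all flags do.
\end{pf}

\begin{rem}
Put $\delta=0$ and $\varphi=0$ and omit the factor $N$. Proposition \ref{propcrit} and this section remain valid with the same proofs, since the terms containing $\epsilon$ vanish. One recovers Simpson's construction for sheaves, with the addition that for $l\gg m\gg0$ every GIT-semistable point of the whole Quot-scheme is a semistable, and in particular pure, sheaf.
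\end{rem}

\begin{thebibliography}{HHJ}
\bibitem[AK]{AK} L.~\'Alvarez-C\'onsul, A.~King, \emph{A functorial construction of moduli of sheaves}, Invent.\ Math.\ 168 (2007), 613--666.
\bibitem[Gie]{Gie} D.~Gieseker, \emph{On the moduli of vector bundles on an algebraic surface}, Ann.\ of Math.\ 106 (1977), 45--60.
\bibitem[GIT]{GIT} D.~Mumford, J.~Fogarty, F.~Kirwan, \emph{Geometric Invariant Theory}, 3rd ed., Springer, 1994.
\bibitem[HHJ]{HHJ} D.~Halpern-Leistner, A.~Fernandez Herrero, T.~Jones, \emph{Moduli spaces of sheaves via affine Grassmannians}, arXiv:2107.02172.
\bibitem[HL]{HL} D.~Huybrechts, M.~Lehn, \emph{The Geometry of Moduli Spaces of Sheaves}, 2nd ed., Cambridge University Press, 2010.
\bibitem[HL2]{HL2} D.~Huybrechts, M.~Lehn, \emph{Stable pairs on curves and surfaces}, J.\ Algebraic Geom.\ 4 (1995), 67--104; arXiv:alg-geom/9211001.
\bibitem[Kem]{Kem} G.~Kempf, \emph{Instability in invariant theory}, Ann.\ of Math.\ 108 (1978), 299--316.
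\bibitem[Kle]{Kle} S.~Kleiman, \emph{Les th\'eor\`emes de finitude pour le foncteur de Picard}, SGA 6, Expos\'e XIII, Lecture Notes in Math.\ 225, Springer, 1971.
\bibitem[LeP]{LeP} J.~Le Potier, \emph{Syst\`emes coh\'erents et structures de niveau}, Ast\'erisque 214 (1993).
\bibitem[Lin]{Lin} Y.~Lin, \emph{Moduli spaces of stable pairs}, Pacific J.\ Math.\ 294 (2018), 123--158; arXiv:1512.03091.
\bibitem[Mar]{Mar} M.~Maruyama, \emph{Moduli of stable sheaves, II}, J.\ Math.\ Kyoto Univ.\ 18 (1978), 557--614.
\bibitem[Mum]{Mum} D.~Mumford, \emph{Lectures on Curves on an Algebraic Surface}, Ann.\ of Math.\ Studies 59, Princeton University Press, 1966.
\bibitem[Pav]{Pav} M.~Pavel, \emph{Moduli spaces of slope-semistable pure sheaves}, arXiv:2105.09395.
\bibitem[PT]{PT} R.~Pandharipande, R.~P.~Thomas, \emph{Curve counting via stable pairs in the derived category}, Invent.\ Math.\ 178 (2009), 407--447.
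\bibitem[Sim]{Sim} C.~Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety I}, Publ.\ Math.\ IH\'ES 79 (1994), 47--129.
\bibitem[Wan]{Wan} M.~Wandel, \emph{Moduli spaces of semistable pairs in Donaldson--Thomas theory}, Manuscripta Math.\ 147 (2015), 477--500; arXiv:1011.3328.
\end{thebibliography}

\end{document}
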